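\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exact cluster size distribution and hysteresis of explosive
site percolation near full occupation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Site percolation under the Achlioptas process with a product rule on
the square lattice has been argued to be discontinuous on two
numerical grounds: a power law $P_s\sim s^{-\delta}$ with
$\delta\simeq0.9$ that persists above the threshold, and a hysteresis
loop. We treat both effects rigorously. Provided that a unique giant
cluster forms, $P_s/(1-p)$ converges as $p\to1$, in logarithmic
average, to an explicit law. Its exponent is exactly $\delta=1$, so
the mean cluster size diverges at full occupation. Without any
assumption, the hysteresis loop keeps a positive area in the
thermodynamic limit, for the product rule and also for the sum rule,
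where it was believed to vanish. Both effects occur even when the
order parameter is provably continuous, so neither establishes a jump.
The order of the transition at the threshold itself is not decided here.
\end{abstract}
\maketitle

Percolation describes how long-range connectivity appears as the
sites of a lattice are filled \cite{Stauffer,Grimmett}. In ordinary
percolation (OP) in two dimensions (2D) the giant cluster grows
continuously, and only the threshold is critical. As the occupied
fraction $p$ tends to 1, the finite clusters reduce to isolated sites
of density about $(1-p)^4$.

The Achlioptas process (AP) delays the giant cluster by choosing
between two random candidates at each step \cite{Achlioptas}. Its
transition on the complete graph looks abrupt, but was argued
\cite{daCosta} and then proved \cite{RW} to be continuous. That proof
does not apply to lattices. There a nonlocal rule that avoids spanning
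clusters can produce a jump \cite{Cho}, while the product rule has
been studied by simulation \cite{Ziff,Grassberger,Li}.

For 2D site percolation with the product rule, Choi, Yook and Kim
\cite{Choi} found $p_c\simeq0.77$ and a cluster size distribution
$P_s\sim s^{-0.9}$ that survives up to $p=0.9$. From $\delta<1$ and a
persistent hysteresis loop they concluded that the transition is
discontinuous. A later estimate was $\delta\simeq0.95$ \cite{Choi2}.
For the sum rule, Bastas \textit{et al.} \cite{Bastas} extrapolated
the area of the loop to zero, and this was taken in Ref.~\cite{Choi} to
distinguish the two rules. To our knowledge all these results are
numerical. Here we compute the distribution exactly near full
occupation, and we prove that the loop survives for both rules.

We use an $L\times L$ periodic square lattice with $N=L^2$ sites.
Initially each site is occupied independently with probability $q<1$.
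The model of Ref.~\cite{Choi} is $q=0$. One step of AP is as follows.
(I) Draw two vacant sites independently at random. (II) For each
candidate $x$, compute the product $\pi_x$ of the sizes of the distinct
clusters adjacent to $x$, an empty product being 1. (III) Occupy the
candidate with the smaller product, breaking ties at random. Requiring
distinct candidates changes nothing as $L\to\infty$. The sum rule
replaces the product by the sum. Below, w.h.p.\ means with probability
tending to 1 as $L\to\infty$.

We first consider $P_s(p)$, the fraction of all sites that lie in
clusters of size $s$. We assume that a percolating phase exists.

\smallskip\noindent
(G) \textit{There are $p_0\in(q,1)$ and $\theta>0$ such that, for each
$p\in[p_0,1)$, w.h.p.\ the largest cluster has at least $\theta N$
sites and the second largest has $o(N)$.}
\smallskip

For $q=0$ this is what the simulations show, but it is not proved. For
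$q$ above the OP threshold it is a theorem. In that case the vacant
clusters of the matching lattice have diameter $O(\ln L)$ w.h.p., so
all occupied clusters except the giant have $O(\ln^2L)$ sites
\cite{Grimmett}. Adding sites preserves this.

The perimeter $\partial A$ of a connected set $A$ consists of the
sites outside $A$ that are adjacent to it. Sieben \cite{Sieben} proved
that $|\partial A|\ge2+\sqrt{8|A|-4}$. Hence a cluster with $w$
perimeter sites has at most
\begin{equation}
a_w=\lfloor((w-2)^2+4)/8\rfloor
\end{equation}
sites. For $w=6,7,\dots$ these sizes are $2,3,5,6,8,10,13,\dots$. Put
\begin{equation}
u_w=\int_0^1\frac{v^{w-1}}{1+v}\,dv,\qquad x_w=u_w-u_{w+1}>0,
\end{equation}
so that $u_w+u_{w+1}=1/w$.

\smallskip\noindent
\textbf{Theorem 1.} \textit{Assume} (G) \textit{for the product rule.
For $s\ge2$ let}
\begin{equation}\label{law}
c_s=\begin{cases}a_wx_w/w&\text{if }s=a_w,\ w\ge6,\\
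0&\text{otherwise.}\end{cases}
\end{equation}
\textit{Then, with $p=1-e^{-t}$ and any fixed $t_0>-\ln(1-p_0)$,}
\begin{equation}\label{conv}
\lim_{T\to\infty}\limsup_{L\to\infty}\Big\langle\frac1T\int_{t_0}^T
\Big|\frac{P_s(p)}{1-p}-c_s\Big|\,dt\Big\rangle=0 .
\end{equation}

For example, $c_2=(7/5-2\ln2)/3$ and $c_4=0$. Since
$x_w=1/(2w^2)+O(w^{-4})$, we have
\begin{equation}\label{log}
\sum_{s=2}^kc_s=\frac1{32}\ln k+O(1).
\end{equation}
Thus the smoothed law is $P_s\simeq(1-p)/(32s)$, and $\delta=1$.

The mechanism is as follows. A vacant site between the giant and a
finite cluster is almost never chosen unless its rival borders a finite
cluster at least as large. Rare clusters therefore last long, and for
a given perimeter the largest cluster lasts longest. The main
difficulty is that finite clusters can protect one another by sharing
perimeter sites. Steps (iii)--(v) below show that this protection
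eventually fails.

For the proof we perform steps at rate $V$, the number of vacant
sites, starting at $t=-\ln(1-q)$. Then $V/N\to e^{-t}$, and a vacant
site $x$ is occupied at rate
\begin{equation}\label{rate}
\big(\#\{y:\pi_y\ge\pi_x\}+\#\{y:\pi_y>\pi_x\}\big)/V ,
\end{equation}
where $y$ runs over vacant sites. This rate is at most 2 and is
nonincreasing in $\pi_x$. As in Ref.~\cite{RW}, we also use the chance
that both candidates lie in a given set $X$ of vacant sites:
\begin{equation}\label{flux}
\text{total rate of occupation in }X\ \ge\ |X|^2/V .
\end{equation}

Let $G$ be the cluster containing the largest cluster of time $t_0$,
and put $t_1=t_0+1$. Let $u(\rho)$ be the fraction of vacant sites
with $\pi\ge\rho|G|$, and let $r(\rho)$ be the rate (\ref{rate}) for
the product $\rho|G|$. Both depend on time. By (G) there is
$\epsilon_N\to0$ such that all other clusters have at most
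$\epsilon_NN$ sites, except during a total time $o(1)$ in $[t_0,T]$.
All rates are bounded, so these exceptional times contribute $o(1)$ to
our integrals and are ignored.

Differential inequalities stand for their integrated forms. These hold
uniformly on $[t_0,T]$ up to errors that vanish in probability, by the
usual martingale estimate \cite{Wormald}: each event whose rate we use
changes the relevant count by a bounded amount. For $f\ge0$ we write
\[
\overline f=\limsup_{T\to\infty}\limsup_{L\to\infty}
\Big\langle\frac1T\int_{t_1}^Tf\,dt\Big\rangle ,
\]
and call $f$ \textit{negligible} if $\overline f=0$. Constants $c,C$
are positive and independent of $L$ and $t$.

(i) \textit{Almost all vacant sites touch $G$, and few touch another
large cluster.} Realize the process by thinning independent Poisson
clocks of rate 2. Given $M$, tile the lattice with $R\times R$ boxes.
For large $R$, each box independently has probability above
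$1-\theta/4$ of containing in its interior an initially vacant
$M\times M$ square whose clocks are silent up to $t_0$. Hence w.h.p.\
at least $\theta N/(2R^2)$ boxes contain such a square and meet $G$ at
time $t_0$. Call these boxes \textit{marked}.

Call a vacant site \textit{far} if it is not adjacent to $G$. The
number $\Phi$ of far sites never increases. Put $\phi=\Phi/V$. Each
marked box contains a vacant site adjacent to $G$, so
$\phi(t_0)\le1-c$.

A far site with $\pi\ge|G|$ touches two clusters of size at least
$K=(\theta/\epsilon_N)^{1/3}$. Two such clusters merge at most $N/K$
times. By Eq.~(\ref{flux}), the time integral of the fraction of these
sites is therefore $o(1)$. Every other far site wins against every
site adjacent to $G$. Thus $\dot\Phi\le-V(2\phi-\phi^2)$, that is,
$\dot\phi\le-\phi(1-\phi)$. Consequently
\begin{equation}\label{far}
\phi\le Ce^{-t},\qquad\int_{t_0}^T\frac{-d\Phi}{V}\le C .
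\end{equation}

Let $\nu_kV$ be the number of clusters other than $G$ with more than
$k$ sites. Let $z_kV$ be the number of vacant sites adjacent both to
$G$ and to such a cluster. Each of these clusters has at least
$\sqrt k$ perimeter sites, so $\nu_k\le4(z_k+\phi)/\sqrt k$. Their
number increases only when a far site is occupied, and then by at most
one. Hence $\dot\nu_k\le\nu_k-z_k^2+2\phi$. Averaging gives
$(\overline{z_k})^2\le\overline{z_k^2}\le4\overline{z_k}/\sqrt k$, so
\begin{equation}\label{tight}
\overline{z_k}\le4/\sqrt k .
\end{equation}

(ii) \textit{Optimal clusters are present.} An \textit{island} is a
cluster other than $G$, of size at least 2, with no far perimeter
site. It stays unchanged until a perimeter site is occupied, and then
it joins $G$. Let $y_AV$ be the number of islands that are translates
of $A$, so that $y_A\le1$. Their perimeter sites have $\pi\ge|A||G|$,
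whence
\begin{equation}\label{lower}
\dot y_A\ge y_A\,[\,1-|\partial A|\,r(|A|)\,].
\end{equation}

For $w\ge6$ let $A_w$ consist of the sites $(i,j)$ with
$0\le i+j\le\lfloor w/2\rfloor-2$ and $0\le i-j\le\lceil w/2\rceil-2$.
It has $a_w$ sites and $w$ perimeter sites. The complement of
$A_w\cup\partial A_w$ in a large box is connected and touches every
perimeter site.

Take $M$ large and place a copy of $\partial A_w$ inside the vacant
square of each marked box. Let $m_j$ count the marked boxes in which
this copy is still vacant and at most $j$ other sites are vacant. Then
$\dot m_{R^2}\ge-2wm_{R^2}$, and Eq.~(\ref{flux}) gives
\[
\dot m_{j-1}\ge(m_j-m_{j-1})^2/N-2wm_{j-1}.
\]
If $m_j\ge cN$ on $[\tau,t_1]$, it follows that $m_{j-1}\ge c'N$ on
$[\tau',t_1]$ for any $\tau'>\tau$. By downward induction $m_0(t_1)$
is of order $N$. Each box counted by $m_0$ contains an island $A_w$, so
w.h.p.\ $y_{A_w}(t_1)$ exceeds a positive constant depending on $w$.

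Let $w(\rho)$ be the least $w\ge6$ with $a_w\ge\rho$. Since
$y_{A_w}\le1$ and $r$ is nonincreasing, Eq.~(\ref{lower}) now gives,
w.h.p.,
\begin{equation}\label{clock}
\int_{t_1}^tr(\rho)\,dt'\ge\frac t{w(\rho)}-C_\rho .
\end{equation}

(iii) \textit{Geometry limits the protection.} We need three facts.

(a) Take $n$ clusters in a region of bounded size, and a set $X$ of
vacant sites, each adjacent to $G$ and to $k_x\ge2$ of these clusters.
Then
\begin{equation}\label{euler}
\sum_{x\in X}(k_x-1)\le2(n-1).
\end{equation}
To see this, contract each cluster to a vertex, and contract $G$
together with the exterior of a large box to one more vertex. With $X$
these form a simple planar bipartite graph having $n+1+|X|$ vertices
and $\sum_x(k_x+1)$ edges. Euler's formula bounds the number of edges
by $2(n+1+|X|)-4$.

(b) Let $A$ be a connected set with $\partial A$ vacant. The set $A$
need not be occupied. Call an occupied site outside $A$
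\textit{foreign} if its cluster has at least two sites. Foreign sites
are never adjacent to $A$. Call $x\in\partial A$ \textit{shielded} if
it has foreign neighbors in two different clusters. If $|A|\ge6$, then
every $x_0\in\partial A$ has an unshielded perimeter site within
distance 10.

Suppose not. First assume that a perimeter site within distance 5 of
$x_0$ has two perpendicular neighbors in $A$. Say it is $(0,0)$, with
$(-1,0),(0,-1)\in A$. Then $(0,1)$ and $(1,0)$ are foreign and lie in
different clusters. So $(1,1)$ is vacant and $(-1,1)\in\partial A$,
and the cluster of $(0,1)$ must contain $(0,2)$. The site $(-1,2)$ is
vacant or in that same cluster. As $(-1,1)$ is shielded, $(-2,1)$ is
foreign, and hence $(-2,0)\notin A$. The only neighbor of $(-1,0)$ in
$A$ is therefore $(-1,-1)$, and by symmetry the same holds for
$(0,-1)$. If $(-2,-1)\in A$, the same argument at $(-2,0)$ shows that
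its only neighbor in $A$ is $(-1,-1)$, and likewise for $(-1,-2)$.
Hence $|A|\le5$.

Otherwise, say that $x_0$ lies above a site of $A$. The sites above the
horizontal run of $A$ through this site are then perimeter sites. The
middle one of three consecutive such sites cannot be shielded, so the
run has length at most 2. For the same reason the vertical runs
through its ends have length at most 2, with perimeter sites along
their outer sides. Hence $|A|\le4$. Both cases contradict $|A|\ge6$.

(c) Let $A$ and $B$ be disjoint, nonadjacent connected sets of 2 to 5
sites with vacant perimeters, and let $x\in\partial A\cap\partial B$.
Then $x$ or one of its diagonal neighbors is a site of $\partial A$
with $\pi\le5^4|G|$.

This holds for $x$ itself unless its two remaining neighbors lie in
different clusters outside $A\cup B$, each of size at least 2. In that
case we may take $x=(0,0)$, with $(1,0)\in A$ and $(0,-1)$ in one of
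these two clusters. The sites $(1,\pm1)$ and $(-1,-1)$ are then vacant
and outside $A$. So $(2,0)\in A$, and the cluster of $(0,-1)$ contains
$(0,-2)$. The perimeter site $(1,-1)$ therefore touches only one
cluster outside $A$, which proves the claim.

(iv) \textit{Large groups of islands are negligible.} A
\textit{group} $F$ is a finite set of islands in given relative
positions, connected through shared perimeter sites. Let $y_FV$ be the
number of its translates in the configuration, including those that
belong to larger groups. Let $\omega(F)$ be the number of members with
at least 6 sites, plus the number of perimeter sites shared by two
members with at most 5 sites. Each island has finitely many neighbors,
so $\omega\to\infty$ along any infinite increasing sequence of groups.
We show that $y_F$ is negligible once $\omega(F)$ exceeds an absolute
constant.

Fix a position of $F$. Let $U$ be the union of its members and
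$\Gamma$ the union of their perimeters. Let $j$ be the number of
vacant sites in $U$. Let $\Lambda$ be the total occupation rate of
$\Gamma$ plus half that of $U$. Occupying a site of $U$ halves $2^j$,
so
\begin{equation}\label{mart}
\mathbf 1\{\Gamma\text{ vacant}\}\;2^{\,j}
\exp\int_{t_1}^t\Lambda\,dt'
\end{equation}
is a martingale.

Suppose that $\Gamma$ is vacant, and consider a member $A$ with
$|A|\ge6$. By (b) it has $m\ge c|\partial A|$ unshielded perimeter
sites, with $c$ absolute. If $j_A$ of its sites are vacant, the others
form at most $3j_A+1$ clusters. By (a), at most $6j_A$ perimeter sites
touch $G$ and two of these clusters. Every other unshielded site has
$\pi\le|A||G|$: either it touches $G$ and at most one of these
clusters, or $\pi\le\epsilon_NN|A|^4$. The vacant sites of $A$ obey
the same bound. So $A$ contributes to $\Lambda$ at least
\[
\big[\,j_A/2+\max(m-6j_A,0)\,\big]\,r(|A|)\ge m\,r(|A|)/12 .
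\]
By (c), each site shared by two small members contributes at least
$r(5^4)$. No site is used more than a bounded number of times.

Since $|\partial A|\ge w(|A|)$, Eq.~(\ref{clock}) yields
$\int_{t_1}^t\Lambda\,dt'\ge c\,\omega(F)\,t-C_F$ with $c$ absolute.
W.h.p.\ this holds at every position where $F$ is present at time $t$.
If $c\,\omega(F)\ge2$, the martingale (\ref{mart}) bounds the expected
number of such positions by $2^{|U|}e^{C_F-2t}N$. Thus
$\langle y_F\rangle\le Ce^{-t}+o(1)$.

(v) \textit{Every group of two or more islands is negligible.} Let $F$
have $n\ge1$ members, and suppose that every group $F'$ obtained by
adding one island to $F$ is negligible. Let $g_FV$ count the copies of
$F$ that share a perimeter site with a further cluster, other than
$G$, of size at least 2. That cluster has more than $k$ sites, or has a
far perimeter site, or is an island of at most $k$ sites. Hence
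\[
g_F\le C_Fz_k+C_{F,k}\,\phi+\sum_{F'}y_{F'},
\]
where the sum is finite. By Eqs.~(\ref{far}) and (\ref{tight}), with
$k\to\infty$, $g_F$ is negligible.

Let $d_A$ be the number of perimeter sites that the member $A$ shares
with other members. In a copy not counted by $g_F$, each of its
unshared sites has $\pi=|A||G|$. Also, a newly formed island always
contains or borders a site that has just ceased to be far. Therefore
\begin{equation}\label{upper}
\dot y_F\le y_F(1-\lambda_F)+\xi_F ,
\end{equation}
where $\lambda_F=\sum_A(|\partial A|-d_A)\,r(|A|)$, and
$\xi_F=C(g_F-\dot\Phi/V)$ is negligible.

Now let $n\ge2$. Equation (\ref{euler}) gives $\sum_Ad_A\le4(n-1)$.
Since $|\partial A|\ge6$,
\begin{equation}\label{alpha}
\sum_A\Big(1-\frac{d_A}{|\partial A|}\Big)\ge\frac{n+2}3\ge\frac43 .
\end{equation}
Fix $\eta\in(0,1)$ and put $b=\ln(2/\eta)$. Consider a time interval
of length $\ell$ on which $e^\ell\int\xi_F\,dt\le\eta/3$. Suppose that
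$y_F\ge\eta$ at two of its times, a distance $\Delta$ apart. Between
these times Eq.~(\ref{upper}) gives $\int\lambda_F\,dt\le\Delta+b$.
Since $y_F\le y_A\le1$, Eq.~(\ref{lower}) gives
$\int|\partial A|\,r(|A|)\,dt\ge\Delta-b$ for every member. With
Eq.~(\ref{alpha}) we obtain $\frac43(\Delta-b)\le\Delta+b$, so
$\Delta\le7b$.

Divide time into intervals of length $\ell$. Because $\xi_F$ is
negligible, those violating the condition have zero density. Hence
$\overline{y_F}\le\eta+7b/\ell$. Letting $\ell\to\infty$ and then
$\eta\to0$ shows that $F$ is negligible.

A non-negligible group with $n\ge2$ would thus have a non-negligible
extension, and so would start an infinite increasing sequence of
non-negligible groups. This contradicts (iv). It follows also that
$g_A$ is negligible and that Eq.~(\ref{upper}) holds for every single
island $A$.

(vi) \textit{The isolated islands reach equilibrium.} Write $\simeq$
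for equality up to a term of negligible absolute value, and let
$\mu(s)=\sum_{|A|=s}|\partial A|\,y_A$. By (i) and (v), for $s\ge2$,
\begin{equation}\label{closure}
\mu(s)\simeq u(s)-u(s+1),\quad r(s)\simeq u(s)+u(s+1).
\end{equation}
Define $u^*(s)=u_{w(s)}$, and define $\mu^*$ and $r^*$ from $u^*$ by
these two formulas. At $s=a_w$ we have $\mu^*=x_w$ and $r^*=1/w$. For
$a_{w-1}<s<a_w$ we have $\mu^*=0$ and $r^*=2u_w>1/w$. By Sieben's
inequality,
\[
\kappa_A=|\partial A|\,r^*(|A|)-1\ge0 ,
\]
with equality exactly when $|A|=a_{|\partial A|}$.

For $2\le s_0\le k$ we use a Lyapunov function of Volterra's type
\cite{HS},
\[
H=\sum_{s_0\le|A|\le k}y_A
-\sum_{s_0\le a_w\le k}\frac{x_w}w\ln y_{A_w}\ \ge0 .
\]
Apply Eq.~(\ref{upper}) to the first sum and Eq.~(\ref{lower}) to the
second. Up to negligible terms,
\[
\dot H\le-\sum_A\kappa_Ay_A
-\sum_{s=s_0}^k[\mu(s)-\mu^*(s)][r(s)-r^*(s)] .
\]
Put $e=u-u^*$. By Eq.~(\ref{closure}) the last sum telescopes to
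$e(s_0)^2-e(k+1)^2$. By (ii), $H(t_1)$ is bounded w.h.p. Averaging
over time therefore gives
\begin{equation}
\overline{e(s_0)^2+\textstyle\sum_A\kappa_Ay_A}
\le\overline{e(k+1)^2}.
\end{equation}

A site adjacent to $G$ touches at most three other clusters, so
$u(k+1)\le\phi+z_{k^{1/3}}$. By Eq.~(\ref{tight}) the right-hand side
therefore vanishes as $k\to\infty$. Thus $u(s)\simeq u^*(s)$ for all
$s\ge2$, and only shapes with $\kappa_A=0$ remain. The clusters of
size $s$ that are not islands number at most $4\Phi$. Hence
$P_s/(1-p)\simeq s\mu^*(s)/w(s)=c_s$, which proves Theorem 1.
\hfill$\square$

Theorem 1 makes full occupation a second singular point. Let $P_{LC}$
be the fraction of sites in the largest cluster. Let
$S=\sum'sP_s/\sum'P_s$ be the mean size of the other clusters. By
Eq.~(\ref{log}) and $P_1\le1-p$, the quantities $(p-P_{LC})/(1-p)$ and
$S$ both diverge as $p\to1$. Precisely, each exceeds any given bound
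outside a set of times of zero density. In OP they tend to 0 and 1,
respectively.

One consequence needs no assumption: there is no constant $C$ such that
$S(p)\le C$ w.h.p.\ for all $p$ near 1. Such a bound would make the
second largest cluster $O(\sqrt N)$. It would also give
$p-P_{LC}\le C/k+4k(1-p)$ for every $k$. So (G) would hold, and
Theorem 1 would contradict the bound.

The smoothed law has local slope $\delta\simeq1-3/w$, which is about
0.90 at $s=100$. The measured exponents are thus close to those of
Eq.~(\ref{law}) at moderate sizes. This agreement is only suggestive,
because the simulations were made at fixed $p$.

We now turn to hysteresis. A reverse process starts from the full
lattice, draws two occupied sites at random, and deletes one of them
by any rule. This includes the reverse rules of
Refs.~\cite{Choi,Bastas}. Let $\mathcal A(L)$ be the area between the
mean curves of $P_{LC}(p)$ for the forward process with $q=0$ and for
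the reverse process.

\smallskip\noindent
\textbf{Theorem 2.} \textit{For the product rule and for the sum rule,
with any reverse rule, $\liminf_{L\to\infty}\mathcal A(L)>0$.}
\smallskip

In the reverse process each site is deleted at rate at most 2, while
the density decays at rate 1. At density $p$ the configuration thus
contains an OP configuration of density $p^2-o(1)$. A site of a finite
cluster is surrounded by a vacant circuit of the matching lattice,
which has at least four sites. For $p$ near 1 the Peierls bound
\cite{Grimmett} gives
\begin{equation}\label{rev}
p-\langle P_{LC}\rangle\le C(1-p)^4+o(1).
\end{equation}

Suppose that $\mathcal A(L)\to0$ along a sequence of sizes. Along a
subsequence, the forward process then satisfies Eq.~(\ref{rev}) for
almost all $p$ near 1. Put $h=(p-P_{LC})/(1-p)$. Then
$\int_{t_1}^T\langle h\rangle\,dt\le C+o(1)$, with $C$ independent of
$T$. We can also choose $t_0$ so that $|G|>N/2$ at time $t_0$ with
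probability at least $1/2$.

On this event $G$ remains the largest cluster. The construction of
islands in (ii) used only the existence of $G$, Eq.~(\ref{flux}), and
the bound 2 on the rates. For either rule it therefore provides a
positive density of two-site islands $A_6$ at time $t_1$.

A perimeter site of such an island has product at least $2|G|$ and sum
at least $|G|+2$. Any site with so large a product or sum touches a
cluster other than $G$, and such sites form a fraction at most $4h$ of
the vacant sites. Each of the six perimeter sites thus has rate at
most $8h$, so $\dot y_{A_6}\ge y_{A_6}(1-48h)$. Since $y_{A_6}\le1$,
\[
\int_{t_1}^T\langle h\rangle\,dt\ge\frac{T-C}{96}-o(1).
\]
For large $T$ this is a contradiction, which proves Theorem 2.
\hfill$\square$

Theorem 2 confirms the loop seen in Ref.~\cite{Choi} and disproves the
extrapolation to zero area in Ref.~\cite{Bastas}. The survival of the
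loop therefore does not distinguish the two rules.

Bastas \textit{et al.} cautioned that these loops need not signal
metastability, and we can now prove that they need not signal a jump.
Start the product rule from OP with $q^2$ above the OP threshold, and
compare it with a reverse process on $q\le p\le1$. Both branches
contain supercritical OP configurations. The mass in finite clusters
larger than $k$ is therefore small, uniformly in $p$ and $L$, when $k$
is large. One step changes the mass in clusters of size at most $k$ by
at most $4k+1$. Hence $P_{LC}$ has no jump on either branch as
$L\to\infty$. Yet (G) holds, so the forward branch obeys the power law
of Theorem 1, while the reverse branch obeys Eq.~(\ref{rev}). The power
law and the hysteresis are both present although no transition is
crossed.

In summary, we have solved the high-density limit of 2D site
percolation under AP with a product rule. Whenever a unique giant
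cluster forms, the rule selects the finite clusters of maximal size
for their perimeter. Their distribution is Eq.~(\ref{law}), with
$\delta=1$, regardless of how the giant arose. The hysteresis loop
survives the thermodynamic limit for both the product and the sum
rule. These results put the two observations of Ref.~\cite{Choi} on an
exact footing near $p=1$, and show that neither proves a discontinuity.
We have not proved (G) for the empty initial lattice, determined the
tail of $P_s$ at fixed $p$, or decided whether $P_{LC}$ jumps at $p_c$.

\end{document}
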